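\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}{Hypothesis}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}

\title{Fluctuation of matrix entries by two integrations by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benaych-Georges, C\'ebron and Rochet proved a central limit theorem for the variables $\Tr(A_kM_\ell)$, where $(A_k)$ is a unitarily invariant family of $N\times N$ random matrices and the $M_\ell$ are deterministic: the traceless parts have Gaussian fluctuations, asymptotically independent of those of the traces. We give a short proof whose only random matrix input is the invariance of Haar measure. Two integrations by parts produce an exact Stein identity, and the Cauchy--Schwarz inequality bounds its remainder. No Weingarten calculus, method of moments or concentration inequality is involved. The same proof weakens the moment hypothesis of the theorem to the condition that a product of two operator norms be $o(N)$ in probability.
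\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the central limit theorem for linear forms in the entries of unitarily invariant random matrices. Given $N\times N$ random matrices $(A_k)_{k\in K}$ whose joint law is unchanged by unitary conjugation, and deterministic matrices $(M_\ell)_{\ell\in L}$, one asks for the limit, as $N\to\infty$, of
\begin{equation}\label{eq:process}
\big(\Tr(A_kM_\ell)-\E\Tr(A_kM_\ell)\big)_{k\in K,\,\ell\in L}.
\end{equation}
The choice $M_\ell=I$ gives the traces of the $A_k$, and the choice $M_\ell=\sqrt N E_{ab}$, with $E_{ab}$ a matrix unit, gives their rescaled entries.

The answer is the main theorem of Benaych-Georges, C\'ebron and Rochet \cite[Theorems 2.1 and 2.3]{BCR}: the limit is the sum of a Gaussian process and of an independent term coming from the traces. Their proof computes all joint moments. It relies on the Weingarten formula, the asymptotics of the Weingarten function at every order \cite{CS}, the noncommutative H\"older inequality and Wick's formula. We prove the theorem without any of these tools, under weaker hypotheses. The applications given in \cite{BCR}, notably to outliers of elliptic matrices, are not revisited here.

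The question goes back to Borel's theorem on the coordinates of a random point of a sphere \cite{Borel}; see \cite{Rains,DDN} for matrix versions and \cite{MSS} for the related theory of second order freeness. The closest result that we know by a method other than moments is due to E.~and M.~Meckes \cite{MM}. They treat a single Hermitian random matrix and obtain Wasserstein bounds from the exchangeable pairs theorem of Chatterjee and Meckes \cite{CM}. As in E.~Meckes's theorem on eigenfunctions of the Laplacian \cite{Meckes}, this form of Stein's method reduces the problem to the concentration of a squared gradient, which then has to be proved separately.

Our two tools are classical. The first is integration by parts on the unitary group, also known as the Schwinger--Dyson equation; see \cite{CGM} and \cite{GN}, where it leads to a central limit theorem for traces of polynomials. The second is the Stein--Tikhomirov differential equation for the characteristic function \cite{Tikhomirov,LP}. The two are combined in \cite[Chapter 10]{PS} and \cite{BSX} to study the eigenvalues of $A+UBU^*$; see also \cite{Vasilchuk} for matrix entries in that model. The central limit theorems of \cite{GN,PS,BSX} just mentioned concern deterministic matrices of bounded operator norm, which excludes $\sqrt NE_{ab}$.

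What we add is the observation that, for linear forms, the concentration step can be skipped. Up to a constant and a small explicit term, the quantity whose concentration would be needed is the divergence of an explicit matrix. A second integration by parts therefore gives an exact identity, \eqref{eq:stein} below. The only two moments required to bound its remainder are read off from the same formulas.

Section~\ref{sec:results} contains the statements. In Section~\ref{sec:proofs} we prove an estimate at fixed $N$ and deduce the theorems from it by conditioning.

\medskip
\noindent{\bf Notation:} Matrices are complex, of size $N\ge2$, and their dependence on $N$ is implicit. We write $\tr=\frac1N\Tr$, and $Y^\circ=Y-(\tr Y)I$ for the traceless part of $Y$. The operator norm is $\|Y\|$, and $\|Y\|_2=(\Tr YY^*)^{1/2}$. Convergence of processes means convergence in distribution of their finite-dimensional marginals.

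\section{Main results}\label{sec:results}

Consider random matrices $(A_k)_{k\in K}$ and deterministic matrices $(M_\ell)_{\ell\in L}$. None of them is assumed to be Hermitian.

\begin{assum}\label{hyp1}
For all $k,k'\in K$ and $\ell,\ell'\in L$:
\begin{itemize}
\item[(a)] the family $(UA_jU^*)_{j\in K}$ has the same law as $(A_j)_{j\in K}$, for every deterministic unitary matrix $U$;
\item[(b)] $\frac1N\|A_k^\circ\|\,\|M_\ell^\circ\|\to0$ in probability;
\item[(c)] $\tr(A_k^\circ A_{k'}^\circ)\to\tau(k,k')$ and $\tr(A_k^\circ A_{k'}^{\circ*})\to\tau(k,\ol{k'})$ in probability, the limits being deterministic;
\item[(d)] $\tr(M_\ell^\circ M_{\ell'}^\circ)\to\eta_{\ell\ell'}$ and $\tr(M_\ell^\circ M_{\ell'}^{\circ*})\to\beta_{\ell\ell'}$.
\end{itemize}
\end{assum}

We begin with traceless test matrices.

\begin{theo}\label{th:traceless}
Assume Hypothesis~\ref{hyp1}, and that $\Tr M_\ell=0$ for all $\ell$. Then $(\Tr(A_kM_\ell))_{k,\ell}$ converges to the centered complex Gaussian process $(\cG_{k,\ell})_{k,\ell}$ determined by
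\begin{equation}\label{eq:cov}
\E[\cG_{k,\ell}\,\cG_{k',\ell'}]=\eta_{\ell\ell'}\,\tau(k,k'),
\qquad
\E[\cG_{k,\ell}\,\ol{\cG_{k',\ell'}}]=\beta_{\ell\ell'}\,\tau(k,\ol{k'}).
\end{equation}
\end{theo}

\begin{rem}\label{rem:compare}
Hypothesis~\ref{hyp1} follows from Hypothesis 1 of \cite{BCR}. Indeed, as $\tr(Y^\circ Z^\circ)=\tr (YZ)-\tr Y\tr Z$, conditions (a) and (d) are the same there, and (c) is assumed there in $L^2$. In place of (b), it is assumed in \cite{BCR} that $\tr(A_kA_k^*)^p$ is bounded in $L^q$ for all $p,q\ge1$. The case $p=2$, $q=1$ gives
\[
\E\|A_k\|^4\le\E\Tr(A_kA_k^*)^2=O(N),
\]
so that $\|A_k^\circ\|/\sqrt N\le2\|A_k\|/\sqrt N\to0$ in probability. Since $\|M_\ell^\circ\|\le\|M_\ell^\circ\|_2=O(\sqrt N)$ by (d), we get (b).
\end{rem}

For general test matrices the traces contribute too. The next hypothesis is Hypothesis 2 of \cite{BCR}, together with the integrability needed to define \eqref{eq:process}, which holds there by the bound above.

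\begin{assum}\label{hyp2}
The entries of the $A_k$ are integrable, the process $(\Tr A_k-\E\Tr A_k)_{k}$ converges to a process $(\cT_k)_{k}$, and $\tr M_\ell\to\alpha_\ell\in\C$ for each $\ell$.
\end{assum}

\begin{theo}\label{th:main}
Assume Hypotheses~\ref{hyp1} and~\ref{hyp2}. Then the process \eqref{eq:process} converges to
\[
(\cG_{k,\ell}+\alpha_\ell\cT_k)_{k\in K,\,\ell\in L},
\]
where $(\cG_{k,\ell})$ is the centered complex Gaussian process given by \eqref{eq:cov} and is independent of $(\cT_k)$.
\end{theo}

\begin{cor}\label{cor:indep}
Under the same hypotheses, $(\Tr(A_kM_\ell^\circ))_{k,\ell}$ and $(\Tr A_k-\E\Tr A_k)_k$ converge jointly, and their limits are independent.
\end{cor}

By Remark~\ref{rem:compare}, these three statements contain Theorem 2.1, Theorem 2.3 and Corollary 2.4 of \cite{BCR}.

\begin{rem}
In (b), convergence to zero cannot be weakened to boundedness. Take $A=\sqrt N\,uu^*$, with $u$ uniform on the unit sphere of $\C^N$, and $M=\sqrt NE_{11}$. All the other hypotheses hold and $\frac1N\|A^\circ\|\,\|M^\circ\|\to1$. However $\Tr(AM)=N|u_1|^2$ has an exponential limit law.
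\end{rem}

\section{Proofs of Theorem \ref{th:traceless} and Theorem \ref{th:main}}\label{sec:proofs}

\subsection{Preliminary result}

In this subsection $N$ is fixed, and the notation is independent of Section~\ref{sec:results}. Let $(B_j,M_j)_{1\le j\le n}$ be a list of pairs of deterministic matrices such that
\begin{itemize}
\item[(i)] $\Tr B_j=\Tr M_j=0$ for all $j$;
\item[(ii)] the list $(B_j^*,M_j^*)_{1\le j\le n}$ is a rearrangement of $(B_j,M_j)_{1\le j\le n}$.
\end{itemize}
Let $U$ be a Haar unitary matrix, put $A_j=UB_jU^*$, and define
\[
X=\sum_j\Tr(A_jM_j),\qquad
v=\sum_{j,h}\tr(B_jB_h)\tr(M_jM_h),\qquad
\kappa=\sum_j\|B_j\|\,\|M_j\|.
\]
By (ii), $X$ is real.

\begin{propo}\label{prop}
We have $v\ge0$ and
\[
\big|\E e^{\ii X}-e^{-v/2}\big|\ \le\ \ep:=\frac{4\kappa}{N}+\frac1{N^2-1}.
\]
\end{propo}

\begin{proof}
Set
\[
P=\sum_jA_jM_j,\qquad Q=\sum_jA_jPM_j,\qquad C=P^*-P.
\]
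By (ii), $P^*=\sum_jM_jA_j$, so that $\Tr Q=\Tr(PP^*)$.

\medskip
\noindent\emph{Step 1: integration by parts.}
For $F$ a smooth function on the unitary group and $H$ anti-Hermitian, let $\partial_HF(U)=\frac{d}{ds}F(e^{sH}U)|_{s=0}$. Extend $H\mapsto\partial_H$ to all complex matrices by $\C$-linearity. Then $\partial_H$ obeys the Leibniz rule, $\partial_HA_j=HA_j-A_jH$, and $\E\partial_HF=0$ by invariance of Haar measure. (These facts are clear for anti-Hermitian $H$, and they are linear in $H$.) In particular,
\[
\partial_HX=\sum_j\Tr\big(H(A_jM_j-M_jA_j)\big)=-\Tr(HC).
\]
For a smooth matrix-valued function $W$ of $U$, define $\dv W=\sum_{a,b}\partial_{E_{ab}}W_{ab}$. Let $f:\R\to\C$ be smooth. Summing the equalities $\E\partial_{E_{ab}}\big(f(X)W_{ab}\big)=0$ over $a$ and $b$ gives
\begin{equation}\label{eq:ibp}
\E[f(X)\dv W]=\E[f'(X)\Tr(WC)].
\end{equation}

\medskip
\noindent\emph{Step 2: three divergences.}
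For any matrices $Y$ and $Z$, we have $\sum_{a,b}(YE_{ab}Z)_{ab}=\Tr Y\Tr Z$. So the divergence of a word in the $A$'s and $M$'s is the sum, over all ways of writing the word as $YA_jZ$, of
\[
\Tr Y\,\Tr(A_jZ)-\Tr(YA_j)\,\Tr Z.
\]
The trace of a single letter vanishes by (i), which leaves
\begin{align*}
\dv(A_jM_j)&=N\Tr(A_jM_j),\\
\dv(A_jM_jA_hM_h)&=N\Tr(A_jM_jA_hM_h)+\Tr(A_jM_j)\Tr(A_hM_h),\\
\dv(A_jA_hM_hM_j)&=N\Tr(A_jA_hM_hM_j)-\Tr(A_jA_h)\Tr(M_hM_j).
\end{align*}
Summing over the indices, we find
\begin{equation}\label{eq:div}
\dv P=NX,\qquad \dv P^2=N\Tr P^2+X^2,\qquad \dv Q=N\Tr(PP^*)-N^2v.
\end{equation}
The difference of the last two formulas reads
\begin{equation}\label{eq:key}
N\Tr(PC)=N^2v+X^2+\dv R,\qquad\text{where } R=Q-P^2=\sum_jA_j(PM_j-M_jP).
\end{equation}

\medskip
\noindent\emph{Step 3: the Stein identity.}
Formula \eqref{eq:ibp} with $W=P$ says that $N\E[Xf(X)]=\E[f'(X)\Tr(PC)]$. Insert \eqref{eq:key}, and apply \eqref{eq:ibp} again, to $f'$ and $W=R$. The result is
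\begin{equation}\label{eq:stein}
\E[Xf(X)]-v\E[f'(X)]=\frac1{N^2}\E\big[X^2f'(X)+\Tr(RC)f''(X)\big].
\end{equation}

\medskip
\noindent\emph{Step 4: the remainder.}
Taking $f(x)=x$ in \eqref{eq:stein} gives $\E X^2=N^2v/(N^2-1)$. Taking $f=1$ and $W=Q$ in \eqref{eq:ibp} gives $\E\|P\|_2^2=Nv$ by \eqref{eq:div}; in particular $v\ge0$. Since $\|R\|_2\le2\kappa\|P\|_2$ and $\|C\|_2\le2\|P\|_2$, the Cauchy--Schwarz inequality yields
\[
\E|\Tr(RC)|\le4\kappa Nv.
\]
Now let $\varphi(t)=\E e^{\ii tX}$. For $0\le t\le1$, identity \eqref{eq:stein} with $f(x)=e^{\ii tx}$ shows that
\[
|\varphi'(t)+vt\varphi(t)|\le\frac{vt}{N^2-1}+\frac{4\kappa vt^2}{N}\le\ep vt.
\]
Integrating the derivative of $e^{vt^2/2}\varphi(t)$, we conclude that
\[
|e^{v/2}\varphi(1)-1|\le\ep\int_0^1vt\,e^{vt^2/2}\,dt\le\ep\,e^{v/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:traceless}}

We return to the setting of Section~\ref{sec:results}, and may take $K$ and $L$ finite. For the moment we assume only Hypothesis~\ref{hyp1}. Fix $c\in\C^{K\times L}$ and put
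\[
Z_{k,\ell}=\Tr(A_k^\circ M_\ell^\circ)=\Tr(A_kM_\ell^\circ),
\qquad
S=2\re\sum_{k,\ell}c_{k,\ell}Z_{k,\ell}.
\]
Let $U$ be a Haar unitary matrix independent of $(A_k)$, and write $\E_U$ for integration over $U$ alone. With $(A_k)$ fixed, apply Proposition~\ref{prop} to the list made of the pairs $(c_{k,\ell}A_k^\circ,M_\ell^\circ)$ and of their adjoints. The corresponding variable $X$ is what $S$ becomes when each $A_k$ is replaced by $UA_kU^*$. By (b), $\kappa/N\to0$ in probability. By (c) and (d), $v$ tends in probability to
\[
q(c)=2\re\sum_{k,\ell,k',\ell'}\Big(c_{k,\ell}\,c_{k',\ell'}\,\eta_{\ell\ell'}\,\tau(k,k')+c_{k,\ell}\,\ol{c_{k',\ell'}}\,\beta_{\ell\ell'}\,\tau(k,\ol{k'})\Big).
\]
As $v\ge0$, the real quadratic form $q$ is nonnegative. Hence there is a centered complex Gaussian vector $(\cG_{k,\ell})$ such that $2\re\sum c_{k,\ell}\cG_{k,\ell}$ has variance $q(c)$ for every $c$, and this property is equivalent to \eqref{eq:cov}.

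By the proposition, $\E_Ue^{\ii X}\to e^{-q(c)/2}$ in probability, and thus in $L^1$ since these variables are bounded. Let $Y$ be any measurable function of $(\Tr A_k)_{k}$ with $|Y|\le1$, possibly depending on $N$. Conjugation by $U$ preserves the law of $(A_k)$, by (a), and does not change $Y$. So $\E[Ye^{\ii S}]=\E[Y\E_Ue^{\ii X}]$, and
\begin{equation}\label{eq:mixing}
\big|\E[Ye^{\ii S}]-e^{-q(c)/2}\E Y\big|\le\E\big|\E_Ue^{\ii X}-e^{-q(c)/2}\big|\longrightarrow0.
\end{equation}
With $Y=1$, L\'evy's continuity theorem shows that $(Z_{k,\ell})$ converges to $(\cG_{k,\ell})$. When the $M_\ell$ are traceless, $Z_{k,\ell}=\Tr(A_kM_\ell)$, and this is Theorem~\ref{th:traceless}.\qed

\subsection{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:indep}}

Let $T_k=\Tr A_k-\E\Tr A_k$, and take $Y=\exp(\ii\re\sum_kd_kT_k)$ in \eqref{eq:mixing}, with $d\in\C^K$. By Hypothesis~\ref{hyp2}, the joint characteristic function of $(Z_{k,\ell})$ and $(T_k)$ tends to the product of the characteristic functions of $(\cG_{k,\ell})$ and $(\cT_k)$. This proves Corollary~\ref{cor:indep}.

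By (a), the matrix $\E A_k$ commutes with every unitary matrix, so it is scalar and $\E Z_{k,\ell}=0$. Therefore
\[
\Tr(A_kM_\ell)-\E\Tr(A_kM_\ell)=Z_{k,\ell}+(\tr M_\ell)\,T_k.
\]
Since $\tr M_\ell\to\alpha_\ell$, Theorem~\ref{th:main} follows from the joint convergence just proved.\qed

\end{document}
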